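\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\newcommand{\bE}{\bar E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Rational Under-learning of an Unknown Response Curve:\\
Adequate Learning Has Probability Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discounting Bayesian repeatedly chooses an action from an interval and sees a noisy outcome of it. We ask whether she ever finds the best action. The response curve may be parametric or of unknown shape, the prior need not be conjugate, and outcomes may be purchases, counts or measurements. For every discount factor below one and every optimal policy, the probability that she learns a regular interior optimum is zero. If payoffs are quasi-concave, or if she is myopic, her payoff converges almost surely to a level strictly below such an optimum. The probability-one failure that Kaji, Kandori and Yamamoto found in Gaussian linear regression is therefore a general property of smooth problems with one action and one outcome index. The proof uses no Bellman equation and no finite-dimensional state.

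\medskip\noindent\textbf{Keywords:} Bayesian learning, adequate learning, optimal experimentation, dynamic pricing, nonparametric priors.
\end{abstract}

\section{Introduction}
A seller who does not know her demand curve sees only whether customers buy at the prices she posts. An advertiser sees only the sales that follow the budgets it tries. Each could locate the best action by varying its choice for long enough, and each must pay for that variation up front. Does a Bayesian who resolves this trade-off optimally end up at the best action?

Since Rothschild (1974), the answer has been ``not always.'' McLennan (1984), Easley and Kiefer (1988) and Kiefer and Nyarko (1989) show that learning can remain incomplete with a continuum of actions. Aghion, Bolton, Harris and Jullien (1991) isolate the economic question. They call learning \emph{adequate} when the true maximum payoff is eventually earned, and they show that it is adequate when the payoff is smooth, quasi-concave and observed without noise. With noise, this literature obtains failure with positive probability. So does the literature on greedy rules (Lai and Robbins, 1982; Harrison, Keskin and Zeevi, 2012; den Boer and Zwart, 2014; Keskin and Zeevi, 2018; Slivkins, Xu and Zuo, 2025). Such results leave open whether failure is an accident or the rule.

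Kaji, Kandori and Yamamoto (2026a,b) prove that it is the rule in one model, with a linear response, normal noise and a normal prior. Their proof runs on the five-dimensional recursion of the conjugate posterior, on which they construct a smooth approximation of the optimal policy. That recursion is lost once demand is binary, the prior is not normal, or the shape of the response is unknown.

This paper removes the three restrictions together. The outcome depends on the action through one index, with a smooth log-concave likelihood. The index is an unknown smooth curve. Its prior may be a smooth density on polynomials of any degree, a Gaussian process, or a smooth reweighting of one. Theorem~\ref{thm:main} shows that an optimal policy almost surely never reveals a regular interior optimum. For quasi-concave payoffs, it shows that the decision maker does not even reach such an optimum by luck. Within this class of problems, noise takes the probability of adequate learning from one to zero.

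The proof has two parts. A path that stays close enough to the myopic action cannot converge to a regular peak of the true payoff (Theorem~\ref{thm:transfer}). An optimal policy would stay that close if it were learning the optimum (Theorem~\ref{thm:approx}). The second part uses only that an optimal policy does at least as well as holding the current myopic action forever.

This division of the argument, and the insight that the informative variation in actions contracts multiplicatively, are due to Kaji, Kandori and Yamamoto. The picture of a belief that cannot get past an uninformative action goes back to McLennan (1984). What is new is a way to establish the contraction for a posterior that is neither Gaussian nor finite-dimensional. We follow a single posterior covariance, and we show by integration by parts that the shocks it receives from non-Gaussianity are summable.

The results concern a scalar action, a scalar index and interior optima. Section~\ref{sec:model} gives the model. Section~\ref{sec:transfer} states the two parts of the argument, and Section~\ref{sec:main} the main theorem. Section~\ref{sec:app} returns to the examples, and Section~\ref{sec:two} shows that a second index can reverse the conclusion. The appendices prove the three theorems.

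\section{Model}\label{sec:model}
At date $t=1,2,\dots$ the decision maker chooses $x_t$ in a nondegenerate compact interval $X$. She observes an outcome $y_t$ with density $\exp\ell(y,h(x_t))$ relative to a fixed measure. She knows $\ell$ but not the \emph{response curve} $h$, which is drawn once from her prior $\mu$. Primes on $\ell$ denote derivatives in its second argument, and $\bar c>0$ is a constant.

\begin{assumption}\label{as:lik}
Each $\ell(y,\cdot)$ is $C^3$, with $|\ell''(y,\eta)|+|\ell'''(y,\eta)|\le\bar ce^{\bar c|\eta|}$. For every $R$, the infimum of $-\ell''(y,\eta)$ over all $y$ and all $|\eta|\le R$ is positive.
\end{assumption}

Logit and probit purchases, Poisson counts with mean $e^\eta$, and normal outcomes with mean $\eta$ and known variance all qualify.

\subsection{Prior beliefs}
Let $\HH$ be the Sobolev space $H^4(X)\subset C^3(X)$, with norm $\|\cdot\|$. Let $\gamma$ be a Gaussian measure on $\HH$. Write $(\KK,\|\cdot\|_0)$ for the reproducing kernel Hilbert space of its covariance.

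\begin{assumption}\label{as:prior}
The prior $\mu$ has a density $p$ relative to $\gamma$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item Under $\gamma$, the pair $(h(x),h'(x))$ has a nonsingular covariance matrix for every $x\in X$.
\item The density $p$ is bounded and $C^2$ on $\HH$, and $\|Dp\|+\|D^2p\|\le Y_0p$ for a finite function $Y_0$ with all moments under $\mu$.
\item There is $r<\infty$ with the following property. Let $\psi\in\KK$ and $\zeta\in X$ satisfy $\psi(\zeta)=0$ and $\psi'(\zeta)=1$, and put $R=2+\|\psi\|_0$. Then some $\psi_0\in\KK$ satisfies
\[
\psi_0(\zeta)=1,\qquad \|\psi_0\|_0\le R^r,\qquad |x-\zeta|\,|\psi_0(x)|\le R^r|\psi(x)|\quad(x\in X).
\]
\end{enumerate}
\end{assumption}

Part (a) says that the level of the curve does not reveal its slope. Part (c) is a technical condition, used only to control rare large shocks. The standard choices of $\gamma$ satisfy both.
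\begin{itemize}
\item \emph{Polynomials} of a fixed degree at least one, with nondegenerate normal coefficients. Take $\psi_0=\psi/(x-\zeta)$.
\item \emph{Mat\'ern processes} of smoothness above four. Here $\KK$ is a Sobolev space. Take for $\psi_0$ a bump at $\zeta$ whose radius is a small multiple of $1/R$.
\item \emph{Squared-exponential processes.} After rescaling $x$, the space $\KK$ consists of the functions $e^{-x^2/2}F(x)$ with $F$ entire and $\int_{\mathbb C}|F(w)|^2e^{-|w|^2}<\infty$. Take $\psi_0=\psi/(x-\zeta)$. Its norm is at most a constant times $\|\psi\|_0$, by the maximum principle.
\end{itemize}
In the polynomial case, (b) admits every $C^2$ density on the coefficients that is dominated by a multiple of a normal density and satisfies the derivative bound in (b). Finite mixtures of nondegenerate normals are an example.

\subsection{Payoffs and optimal policies}
Let $G(x,\eta)$ be the expected payoff from action $x$ when the index is $\eta$. The true payoff function is $f(x)=G(x,h(x))$.

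\begin{assumption}\label{as:pay}
$G$ is $C^3$ on $X\times\R$. It and its derivatives through order three are bounded in absolute value by $\bar ce^{\bar c|\eta|}$.
\end{assumption}

Assumptions~\ref{as:lik}--\ref{as:pay} are maintained throughout. A policy may depend on the whole history and on random seeds independent of $h$. Let $\mathcal F_t$ contain the first $t$ observations and the seeds that determine $x_1,\dots,x_{t+1}$. For $t\le\infty$, write $E_t$ for expectation given $\mathcal F_t$ and $\mu_t$ for the posterior, and put $g_t=E_tf$. Probabilities refer to the joint law $P$ of $h$ and the history.

For $0<\delta<1$, a policy is \emph{optimal} if it maximizes $E\sum_{t\ge0}\delta^tf(x_{t+1})$. For $\delta=0$, it is optimal if $x_{t+1}$ always maximizes $g_t$. An optimal policy satisfies
\begin{equation}\label{eq:freeze}
E_t\sum_{j\ge0}\delta^jf(x_{t+j+1})\ \ge\ \frac{\max g_t}{1-\delta}\qquad\text{almost surely, for every }t.
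\end{equation}
Otherwise one could improve it by holding a maximizer of $g_t$ forever on the event where \eqref{eq:freeze} fails. We use no other consequence of optimality.

\subsection{Regular responses and examples}
An interior point $z$ is a \emph{regular peak} if
\[
f'(z)=0,\qquad f''(z)<0,\qquad G_\eta(z,h(z))\ne0.
\]
The curve $h$ is \emph{regular} if $f$ has a unique maximizer $x^\star(h)$ and it is a regular peak. These are the interior regularity conditions of Kaji, Kandori and Yamamoto (2026b). The decision maker \emph{learns an optimal action} on the event
\[
\mathcal L=\{E_\infty\max f=\max g_\infty\}.
\]
On this event her limit belief is certain that some particular action is optimal. She need not learn the whole curve.

\begin{example}[Pricing]\label{ex:price}
A seller with unit cost below $\min X$ posts a price $x$. One customer arrives and buys with a probability that is logit or probit in $h(x)$.
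\end{example}

\begin{example}[Advertising]\label{ex:ad}
A firm spends $x$ and makes a Poisson number of sales with mean $e^{h(x)}$, so that $G(x,\eta)=e^\eta-x$.
\end{example}

\begin{example}[Noisy optimization]\label{ex:gp}
The outcome is $h(x)$ plus normal noise, the payoff is the outcome, and the prior is a Gaussian process.
\end{example}

\section{Transfer and approximation}\label{sec:transfer}
We first measure how much one observation can change the perceived marginal payoff. At an action $m$, put $\xi=f'(m)$, $\eta=h(m)$ and $\tilde\eta=\eta-E_t\eta$, and define
\[
\Phi_t(m)=|\Cov_t(\xi,\eta)|+|\Cov_t(\xi,\tilde\eta^2)|+(\sd_t\xi+\sd_t\eta)(\sd_t\eta)^3 .
\]
A path with $x_t\to z$ \emph{tracks the myopic action} if there are points $m_t\to z$ such that, for all large $t$,
\[
g_t'(m_t)=0\qquad\text{and}\qquad |x_{t+1}-m_t|\le\text{const}\cdot\Phi_t(m_t).
\]
The constant may depend on the path. A myopic path with an interior limit tracks with no error. The following theorem is proved in Appendix~\ref{app:transfer}.

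\begin{theorem}[Transfer]\label{thm:transfer}
Under every policy, the probability is zero that the actions converge to a regular peak of $f$ while tracking the myopic action.
\end{theorem}

To see why, consider $C_t=\Cov_t(f'(m_t),h(m_t))$. When the payoff is the index minus a known cost, $C_t$ is half the slope of the posterior variance of the payoff. It therefore vanishes at the action whose payoff is best known. A new outcome moves $m_t$ by a mean-zero multiple of $C_t$, and this move changes $C_t$ in proportion. The observation also shrinks $C_t$ directly, at a rate of at least about $1/t$. So $|C_t|$ behaves like a supermartingale that decays too fast for the slope to be learned.

For a non-Gaussian posterior, $C_t$ also receives additive shocks from a third cumulant, and these could restart the process indefinitely. We show that they are quadratic in the size of the revision of the whole curve. They are therefore summable, because the total variance to be resolved is finite.

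The next theorem is proved in Appendix~\ref{app:approx}.

\begin{theorem}[Approximation of optimal policies]\label{thm:approx}
Fix $\delta\in[0,1)$ and an optimal policy. Almost surely on $\mathcal L\cap\{h\text{ is regular}\}$, the actions converge to $x^\star(h)$ and track the myopic action.
\end{theorem}

A deviation of size $e$ costs a multiple of $e^2$. Relative to standing still, the most that can be gained is a multiple of the discounted squared revisions of the marginal payoff. On $\mathcal L$, the part of those revisions caused by deviations is a vanishing fraction of their cost. What remains is of order $\Phi_t^2$.

\section{Implications for optimal policies}\label{sec:main}
Combining the two theorems gives the main result. The proof is in Appendix~\ref{app:main}.

\begin{theorem}[Adequate learning has probability zero]\label{thm:main}
Fix $\delta\in[0,1)$ and an optimal policy. Then $f(x_t)\to\max g_\infty$ almost surely, and the following hold almost surely on the event that $h$ is regular.
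\begin{enumerate}[label=\textup{(\roman*)}]
\item The decision maker never learns an optimal action: $E_\infty\max f>\max g_\infty$.
\item Her long-run payoff is strictly suboptimal,
\[
\lim_{t\to\infty}f(x_t)<\max_Xf,
\]
provided that $f$ is quasi-concave $\mu$-almost surely, or $h$ is $\mu$-almost surely a polynomial of degree at most two, or $\delta=0$.
\end{enumerate}
\end{theorem}

By Fubini's theorem, these conclusions hold with probability one under $\mu$-almost every fixed regular truth. Under (ii), cumulative regret grows linearly on almost every such path.

Part (i) places no restriction on the shape of the payoff. Part (ii) leaves one case open. A forward-looking decision maker who entertains several peaks might converge to the highest one while remaining unsure that it is the highest.

With an affine curve, normal noise and $p=1$, part (i) excludes complete learning at interior regular parameters. This is the interior case of the global theorem of Kaji, Kandori and Yamamoto (2026b). Their results on local persistence and on boundary optima are not extended here.

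\section{Applications}\label{sec:app}
\noindent\textbf{Example~\ref{ex:price} (continued).}
If $h$ is concave, log profit has a strictly negative second derivative, and $G_\eta>0$. Profit is then quasi-concave, and $h$ is regular whenever its optimal price is interior. The prior may be any admissible density on affine curves. It may also be nonparametric: take $\gamma$ Mat\'ern and $p$ proportional to $\exp\{-1/(\epsilon^2-\|h-h_0\|^2)\}$ on a small ball of radius $\epsilon$ around a curve with $h_0''<0$. In both cases, whenever the monopoly price is interior, an optimally experimenting seller almost surely earns less than the monopoly profit in the long run.

\medskip\noindent\textbf{Example~\ref{ex:ad} (continued).}
If $h$ is affine or quadratic, part (ii) applies whether or not profit is quasi-concave. For higher degrees and nonparametric priors, part (i) shows that the firm never comes to know a regular optimal budget.

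\medskip\noindent\textbf{Example~\ref{ex:gp} (continued).}
Take a Mat\'ern or squared-exponential prior as in Section~\ref{sec:model}. By Theorem~\ref{thm:transfer}, repeatedly maximizing the posterior mean converges to a nondegenerate interior \emph{local} maximum with probability zero. The failure of this rule is thus more than the risk of climbing the wrong hill.

\section{A second index}\label{sec:two}
The restriction to one index cannot simply be dropped. Suppose that the decision maker observes $y^1=\alpha+\beta x+\varepsilon^1$ and $y^2=\vartheta+\varepsilon^2$, with independent standard normal errors. She receives $y^1+xy^2-x^2/2$. Let $(\alpha,\beta)$ and $\vartheta$ have independent nondegenerate normal priors. The myopic action is the projection onto $X$ of the martingale $m_t=E_t(\beta+\vartheta)$.

\begin{proposition}
Under the myopic policy, $x_t\to\beta+\vartheta$ almost surely on $\{m_\infty\in\operatorname{int}X\}$. This event has probability arbitrarily close to one if $X$ extends far enough on both sides of $m_0$.
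\end{proposition}

\begin{proof}
The second claim is Chebyshev's inequality. For the first, let $V_t=1/\Var_t\beta$, let $\bar x_t=-V_t\Cov_t(\alpha,\beta)$, and put $D_t=m_t-\bar x_t$. Eventually $x_{t+1}=m_t$. Normal updating then gives $\bar x_{t+1}=\bar x_t+D_t/n_t$ and $V_{t+1}=V_t+(1-1/n_t)D_t^2$, where $n_t-t$ is a constant. In particular $D_t$ is bounded.

Suppose that $V_t$ stays bounded. Then $m_{t+1}-m_t$ is conditionally centered normal, with variance at least a positive multiple of $D_t^2+t^{-2}$. The second term comes from learning $\vartheta$. Hence, for some $c>0$ and all large $t$,
\[
E_t|D_{t+1}|-|D_t|\ge c(|D_t|+1/t)-|D_t|/n_t\ge c/t .
\]
The martingale part of $|D_t|$ converges, since its conditional variances are at most those of $m_t$. So $|D_t|\to\infty$, a contradiction. Therefore $V_t\to\infty$ and $m_t\to\beta+\vartheta$.
\end{proof}

\section{Conclusion}
With one action and one outcome index, the almost sure failure of rational learning does not depend on linearity, normality or conjugacy. The decision maker is drawn toward an action at which new outcomes say almost nothing about the marginal payoff, and at a fixed discount factor she will not pay enough to stay away from it. Several actions, likelihoods that are not log-concave, and the case left open in Theorem~\ref{thm:main}(ii) are outside the present argument.

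\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Posterior estimates}\label{app:post}
Fix any policy. All statements hold almost surely. The symbol $\lesssim$ allows a finite factor that may depend on the realized path, but not on the date or on the other variables displayed. The letter $c$ denotes a positive constant of the same kind. A tilde denotes centering under $\mu_t$, and $L^q$ means $L^q(\mu_t)$. The letter $Y$ denotes a variable, changing from line to line, with $\sup_tE_tY^q<\infty$ for every $q$.

We use martingale convergence, including for $C^3(X)$-valued variables, Gaussian integration by parts and Fernique's theorem (Bogachev, 1998), and the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item If a law on $\R^n$ has a log-concave density relative to a Gaussian law, every linear functional has at most its Gaussian variance (Brascamp and Lieb, 1976).
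\item Linear images of log-concave laws are log-concave (Pr\'ekopa, 1973). A log-concave law on $\R$ with standard deviation $v>0$ has density at most $1/v$, and it puts mass at most $e^{1-r}$ farther than $rv$ from its mean (Lov\'asz and Vempala, 2007).
\item On the event that the positive parts of its conditional drifts are summable, a bounded adapted process converges and the negative parts are summable too (Robbins and Siegmund, 1971).
\item A sum of martingale differences converges where the sum of conditional variances is finite, and is of smaller order than that sum elsewhere.
\end{enumerate}

Since $p$ is bounded, $e^{\|h\|}$ has all moments under $\mu$. Hence $E_th$ is bounded in $\HH$. For an outcome $y$ of an action $x$ taken after date $t$, put
\[
S=\ell'(y,E_th(x)),\qquad Z=1+|S|,\qquad l(d)=\ell(y,E_th(x)+d)-\ell(y,E_th(x)),
\]
where $E_th(x)$ means the function $E_th$ evaluated at $x$. Assumption~\ref{as:lik} gives, for $i=1,2,3$ and every $q$,
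\begin{equation}\label{eq:lik}
l(d)\le Z|d|,\qquad |l^{(i)}(d)|\lesssim Ze^{2\bar c|d|},\qquad E[Z^q\mid h,x,\text{earlier history}]\lesssim Y .
\end{equation}
For the last bound, $\int e^{\ell(y,\eta\pm1)}=1$ implies $E_\eta e^{\pm\ell'(y,\eta)}\le\exp(\bar ce^{\bar c(|\eta|+1)})$, so $Y$ can be taken exponential in $\|h\|$. The same inequality justifies the identity $I(\eta):=E_\eta\ell'^2=-E_\eta\ell''$. The function $I$ is positive and continuous.

\subsection{A Gaussian reference}
Put
\[
d_j=h(x_j)-E_{j-1}h(x_j),\qquad J_j=-\ell''(y_j,E_{j-1}h(x_j)).
\]
The $J_j$ stay in a compact subset of $(0,\infty)$. Give $\KK$ the Hilbert norm
\[
\|\psi\|_t^2=\|\psi\|_0^2+\sum_{j\le t}J_j\psi(x_j)^2,
\]
and let $K_t$ be its reproducing kernel. For a continuous linear functional $L$ on $\HH$, write $K_tL\in\KK$ for its representer and $K_t(L)=\|K_tL\|_t^2$. With $s_j^2=K_{j-1}(x_j,x_j)>0$,
\begin{equation}\label{eq:kernel}
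K_{t+1}(x,x')=K_t(x,x')-\frac{J_{t+1}}{1+J_{t+1}s_{t+1}^2}\,K_t(x,x_{t+1})K_t(x',x_{t+1}).
\end{equation}
We also need a weaker norm,
\[
|\psi|_t^2=\|\psi\|^2+\sum_{j\le t}s_j^{2/3}\psi(x_j)^2\ \lesssim\ \|\psi\|_t^2 .
\]
The first lemma uses the log-determinant argument of Srinivas, Krause, Kakade and Seeger (2010).

\begin{lemma}\label{lem:sum}
For every set $\mathcal T$ of $n$ dates, $\sum_{j\in\mathcal T}s_j^2\lesssim n^{3/20}$. Consequently $\sum_{j\in\mathcal T}s_j^{2/3}\lesssim n^{43/60}$ and $\sum_js_j^{12/5}<\infty$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the $\gamma$-covariance matrix of $(h(x_j))_{j\in\mathcal T}$. Dropping the other dates and lowering all weights to $\underline J=\inf_jJ_j$ can only increase $s_j$. By \eqref{eq:kernel}, therefore, $\sum_{\mathcal T}s_j^2\lesssim\log\det(\mathrm{Id}+\underline J\Sigma)$.

Cut $X$ into $q=\lceil n^{1/7}\rceil$ equal pieces, and expand $h$ to second order on each. This gives $\Sigma\preceq\Sigma_1+\Sigma_2$ with positive semidefinite terms, where $\Sigma_1$ has rank at most $3q$, $\tr\Sigma_1\lesssim n$ and $\tr\Sigma_2\lesssim nq^{-6}$. The log-determinant is thus $\lesssim q\log(2n)+nq^{-6}\lesssim n^{3/20}$. H\"older's inequality gives the second claim. The third holds because the $n$th largest $s_j^2$ is $\lesssim n^{-17/20}$.
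\end{proof}

Let $P^\gamma$ be the joint law when $h\sim\gamma$ and the same policy is used, and let $\gamma_t$ be the corresponding posterior. Then $P\ll P^\gamma$ and $\mu_t=p\gamma_t/\gamma_t(p)$. The likelihood ratio $\gamma_t(p)$ is bounded away from zero along $P$-almost every path, so $\mu_t\lesssim\gamma_t$.

\begin{lemma}\label{lem:tail}
For some $c>0$, $E_t\exp\bigl(c|\tilde L|/K_t(L)^{1/2}\bigr)\lesssim1$, uniformly over $t$ and over $L$ with $K_t(L)>0$.
\end{lemma}

\begin{proof}
Since $\sup_t\gamma_t(\|h\|)<\infty$, there is $R$ such that $\mathcal B_t=\{\max_{j\le t}|h(x_j)|\le R\}$ has $\gamma_t$-mass at least $1/2$ for every $t$. On $[-R,R]$ we have $-\ell''(y_j,\cdot)\ge cJ_j$, with $c\le1$. Applied to the vector $(L,h(x_1),\dots,h(x_t))$, (F1) gives $\Var_{\gamma_t}(L\mid\mathcal B_t)\le K_t(L)/c$.

So the $\gamma_t$-law of $L$ gives mass at least $1/4$ to an interval of length $\lesssim K_t(L)^{1/2}$. This law is log-concave, and (F2) gives exponential tails on that scale. They pass to $\mu_t\lesssim\gamma_t$.
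\end{proof}

Write $\partial_k$ for the derivative with respect to $h$ in the direction $k$. In the next lemma, $F$ is a polynomial in finitely many linear functionals and variables $f^{(i)}(x)$, $i\le2$, possibly multiplied by $R_k$.

\begin{lemma}[Integration by parts]\label{lem:ibp}
For $k=K_tL$ there is a function $R_k$ of $h$ such that
\begin{equation}\label{eq:ibp}
\Cov_t(F,L)=E_t\partial_kF+\Cov_t(F,R_k),
\end{equation}
with $\|R_k\|_{L^q}\lesssim|k|_t$ and $\|\partial_kR_k\|_{L^q}\lesssim|k|_t^2$ for every $q$. Moreover $K_t(L)\lesssim\Var_tL$, and $d_j\to0$.
\end{lemma}

\begin{proof}
In the norm $\|\cdot\|_0$, $k$ represents the functional $L-\sum_{j\le t}J_jk(x_j)h(x_j)$. Integrate $Fp\exp\sum_{j\le t}\ell(y_j,h(x_j))$ by parts under $\gamma$ in the direction $k$. The result is $E_t\partial_kF=E_t[F(L-R_k-\text{const})]$, where
\[
R_k=\frac{\partial_kp}{p}+\sum_{j\le t}k(x_j)\bigl\{\ell'(y_j,h(x_j))-\ell'(y_j,E_{j-1}h(x_j))+J_jd_j\bigr\}.
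\]
Taking $F=1$ identifies the constant and gives \eqref{eq:ibp}.

In absolute value, the term in braces is at most $Yd_j^2$, and its derivative in $h(x_j)$ is at most $Y|d_j|$. Put $\Xi_t=\sum_{j\le t}s_j^3|d_j/s_j|^9$. Then $|d_j|\le\Xi_t^{1/9}s_j^{2/3}$, and Young's inequality gives $\sum_{j\le t}d_j^4s_j^{-2/3}\le\Xi_t+\sum_js_j^{18/5}$. By the Cauchy--Schwarz inequality,
\[
|R_k|\lesssim Y(1+\Xi_t)|k|_t,\qquad |\partial_kR_k|\lesssim Y(1+\Xi_t)|k|_t^2 .
\]

To bound $\Xi_t$, fix integers $q$ and $n$. Let $T$ be the first $j$ at which $\sum_{i\le j}s_i^3>n$ or $E_{j-1}|d_j/s_j|^{9q}>n$. The event $\{T>j\}$ lies in $\mathcal F_{j-1}$, so Jensen's inequality gives $E\,\Xi_{T-1}^q\le n^{q+1}$. On $\{T=\infty\}$, therefore, $\Xi_\infty<\infty$ and $\sup_tE_t\Xi_t^q<\infty$. By Lemmas~\ref{lem:sum} and~\ref{lem:tail}, $T=\infty$ for some $n$. This proves the moment bounds and $d_j\to0$.

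Finally, \eqref{eq:ibp} with $F=L$ gives $K_t(L)=\Cov_t(L,L-R_k)\lesssim\sd_t(L)K_t(L)^{1/2}$.
\end{proof}

\subsection{What convergence to a peak would reveal}
The first half of the next proof is an almost sure form of the reasoning behind the $\sqrt t$ regret lower bounds of Broder and Rusmevichientong (2012) and Keskin and Zeevi (2014).

\begin{lemma}\label{lem:jet}
On the event that $x_t$ converges to a regular peak $z$, we have $K_t(h^{(i)}(z))\to0$ for $i=0,1,2$. In particular, $\mu_\infty$ is certain of the true values of $h(z)$, $h'(z)$ and $h''(z)$.
\end{lemma}

\begin{proof}
We first show that $\sum_t(x_t-z)^4=\infty$. Let $z_t$ be the average of the first $t$ actions, and put $v_t^2=1+\sum_{j\le t}(x_j-z_t)^2$. If the series converges, then $\sum_{j\le t}(x_j-z)^2=o(t^{1/2})$. Hence $v_t=o(t^{1/4})$ and $|z_t-z|=o(t^{-1/4})$. For some integer $R$ and every $\epsilon>0$, the curve $h$ then eventually lies in
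\[
\mathcal E_t=\bigl\{\textstyle\sup_X|h|\le R,\ |G_\eta(z_t,h(z_t))|\ge1/R,\ |f'(z_t)|\le\epsilon/v_t\bigr\}.
\]

By Assumption~\ref{as:prior}(a), there is $\psi\in\KK$ of uniformly bounded norm with $\psi(z_t)=0$ and $\psi'(z_t)=1$. Disintegrate $\gamma_t$ along the lines $r\mapsto h+r\psi$. On each line, $f'(z_t)$ is affine with slope $G_\eta(z_t,h(z_t))$. So $\mathcal E_t$ meets the line in a set of length at most $2R\epsilon/v_t$.

Within distance one of a point $r$ of this set, the conditional density $\pi$ satisfies $(\log\pi)''\ge-c_Rv_t^2$, with $c_R$ deterministic. Thus $\pi(r+r')+\pi(r-r')\ge2e^{-c_R/2}\pi(r)$ for $0\le r'\le1/v_t$. Integrating in $r'$ gives $2\pi(r)\le e^{c_R/2}v_t$. Hence $P^\gamma(h\in\mathcal E_t)\le Re^{c_R/2}\epsilon$. Fatou's lemma, $\epsilon\to0$ and $P\ll P^\gamma$ prove the divergence.

Now let $L=h^{(i)}(z)$. For $t<t'$, the reproducing property gives $\|K_tL-K_{t'}L\|_t^2\le K_t(L)-K_{t'}(L)$. So $K_tL$ converges in $\KK$ to some $\psi_*$, and $\sum_jJ_j\psi_*(x_j)^2\le K_0(L)$. Since $\sum_j(x_j-z)^4=\infty$, this forces $\psi_*(z)=\psi_*'(z)=\psi_*''(z)=0$. Therefore $K_t(L)\to L(\psi_*)=0$. The last claim follows from Lemma~\ref{lem:tail}.
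\end{proof}

\section{Proof of the transfer theorem}\label{app:transfer}
Suppose that $x_t$ converges to a regular peak $z$ and tracks the myopic action. By Lemma~\ref{lem:jet}, $g_\infty$ agrees with $f$ to second order at $z$, and
\begin{equation}\label{eq:jet}
K_t(h^{(i)}(x))\to0\qquad(i\le2)\quad\text{as }t\to\infty\text{ and }x\to z .
\end{equation}
So $g_\infty''<0$ on a closed interval that has rational endpoints and contains $z$ in its interior. There are countably many such intervals. Fix one, and on every path let $m_t$ be the smallest maximizer of $g_t$ on it. On our event this is eventually the point in the definition of tracking. All estimates below are for large $t$ on this event, and they will lead to a contradiction.

\subsection{State variables}
We suppress the date, writing $m=m_t$, $x=x_{t+1}$, $\xi=f'(m)$ and $\eta=h(m)$. Put $k=K_t(\cdot,m)$ and $k_x=K_t(\cdot,x)$. Define the adapted variables
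\begin{gather*}
\sigma^2=k(m),\qquad a^2=\sigma^2+K_t(h'(m)),\qquad \lambda=\frac{\sigma^4+k'(m)^2}{a^2},\qquad u=|k|_t^2+\sigma^{5/2},\\
C=\Cov_t(\xi,\eta),\qquad \Gamma=\Cov_t(\xi,h'(m)),\qquad H=-g_t''(m),\\
A=\frac Ca,\qquad B=\frac u{a^2},\qquad \Psi=\sqrt{A^2+B^2},\qquad b=\frac B\Psi,\qquad \omega=|A|+u .
\end{gather*}
Here $\sigma$ measures uncertainty about the level, and $a$ measures uncertainty about the level and slope together. The rate at which $a$ falls is governed by $\lambda$, and $u$ bounds the effect of non-Gaussianity. Let $I=I(h(z))$. We know that $H\to-f''(z)>0$ and $a\to0$. We will show that $\sum_t\Psi_t^2<\infty$, and that this prevents $a\to0$.

\begin{lemma}\label{lem:static}
We have $\sum_t(u_t+\sigma_t^{12/5})<\infty$, and
\begin{gather}
\omega+\sqrt u\lesssim\sigma\le a,\qquad \omega\lesssim\Psi,\qquad |x-m|\lesssim a\omega\lesssim\sqrt u,\qquad \|k_x-k\|_t\lesssim a^2\omega,\label{eq:s1}\\
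|\Cov_t(\xi,\tilde\eta^2)|\lesssim au,\qquad |\Var_t\eta-\sigma^2|\lesssim\sigma\sqrt u,\qquad \lambda\lesssim\Psi^2+u,\label{eq:s2}\\
I(\sigma^2-\lambda)\ge(1-o(1))/t.\label{eq:s3}
\end{gather}
Also $|\Gamma|\lesssim a^2$ at all dates, and $|\Gamma|\gtrsim a^2$ at dates with $\sigma\le a^{3/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tail}, in every $L^q$ the norm of $\tilde\eta$ is $\lesssim\sigma$, and the norms of $\tilde h'(m)$ and $\tilde\xi$ are $\lesssim a$. We have
\[
\partial_k\xi=(G_{x\eta}+G_{\eta\eta}h'(m))\,\sigma^2+G_\eta\,k'(m),\qquad |k'(m)|\le a\sigma .
\]
So the centered version of $\partial_k\xi$ has norm $\lesssim a\sigma^2$. Applying \eqref{eq:ibp} to $\tilde\xi\tilde\eta$ and then to $\tilde\xi\tilde R_k$ gives
\[
\Cov_t(\xi,\tilde\eta^2)=\Cov_t(\partial_k\xi,\eta+R_k)+E_t\bigl[\tilde\xi(\partial_kR_k+\tilde R_k^2)\bigr].
\]
In absolute value this is $\lesssim a\sigma^3+a|k|_t^2\lesssim au$. With $F=\eta$, \eqref{eq:ibp} gives the second bound in \eqref{eq:s2}. With $F=\xi$, it gives
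\[
|C|\lesssim|k|_t,\qquad |C-k'(m)E_tG_\eta|\lesssim\sigma^2+a\sqrt u .
\]
The limit of $E_tG_\eta$ is nonzero, and $\sigma^4/a^2\le\sigma^{3/2}B\le\sigma^3+B^2$. The bound on $\lambda$ follows. The claims about $\Gamma$ follow from $|\Gamma-G_\eta(m,E_t\eta)\Var_th'(m)|\lesssim a\sigma$ and the variance bound in Lemma~\ref{lem:ibp}.

Tracking now gives $|x-m|\lesssim|C|+au=a\omega$. The other bounds in \eqref{eq:s1} follow from $|C|\lesssim a\sigma$, $|k|_t\lesssim\sigma$, $u=a^2B$ and $\|k_x-k\|_t\lesssim(a+|x-m|)|x-m|$. In particular $s_{t+1}/\sigma\to1$ and $|k_x-k|_t=o(\sqrt u)$. Telescoping \eqref{eq:kernel}, both for the trace of $K_t$ on $\HH$ and for each $K_t(x_j,x_j)$, gives
\[
\sum_t|K_t(\cdot,x_{t+1})|_t^2\lesssim\tr K_0+\sum_js_j^{2/3}s_j^2 .
\]
Summability follows from Lemma~\ref{lem:sum}.

Finally, $1/(\sigma^2-\lambda)$ is the trace of the inverse of the $K_t$-covariance matrix of $(h(m),h'(m))$. The two diagonal entries of this inverse are the least values of $\|\psi\|_t^2$ subject to $(\psi(m),\psi'(m))=(1,0)$ and $(0,1)$. Both constraints can be met with $\|\psi\|_0\lesssim1$. Since $E_{j-1}J_j\to I$, (F4) gives $t^{-1}\sum_{j\le t}J_j\to I$. As $x_j\to z$, the two entries are at most $(I+o(1))t$ and $o(t)$. This is \eqref{eq:s3}.
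\end{proof}

\subsection{One step of the dynamics}
Let $S$ and $Z$ refer to the next observation, and let $\mathcal G=\{Z\le\sigma^{-\epsilon_0}\}$. From now on in this appendix, $O(v)$ denotes a quantity whose absolute value is $\lesssim Z^qv$ for some fixed $q$, uniformly over outcomes in $\mathcal G$. We write $o(v)$ for $O(\epsilon_tv)$, where $\epsilon_t\to0$ sufficiently slowly. The numerical constant $\epsilon_0>0$ is so small that the finitely many terms $O(\sigma)$ in the Taylor expansions below tend to zero uniformly on $\mathcal G$.

Write $\bE[\,\cdot\,]=E_t[\,\cdot\,\1_{\mathcal G}]$. By \eqref{eq:lik}, powers of $Z$ have bounded expectations, so $P_t(\mathcal G^c)\lesssim\sigma^N$ for every $N$. By the conditional Borel--Cantelli lemma, $\mathcal G$ fails only finitely often. Also $\bE S^2\to I$. The weight $J$ in \eqref{eq:kernel}, that is, $J=J_{t+1}/(1+J_{t+1}s_{t+1}^2)$, is bounded and satisfies $\bE J\to I$. Put
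\[
\chi=\sqrt u+\epsilon_t\omega\lesssim\sigma,\qquad \mathfrak e=(a^2+\sigma)\chi+\epsilon_t\sigma^2 .
\]
We use \eqref{eq:s1} and $\sigma^{3/2}\le\sqrt u$ without comment.

\begin{lemma}\label{lem:step}
Fix real numbers $\kappa$ and $N$. Then $\log(a_{t+1}/a)=O(\chi)$, and its $\bE$-mean is $O(\Psi^2+u)$. The relative increment $\rho=a_{t+1}^\kappa\Psi_{t+1}/(a^\kappa\Psi)-1$ satisfies
\begin{align}
\rho&=(\Gamma/H)S+O(a^4+a^2b+\chi),\label{eq:noise}\\
\bE\rho&\le-\tfrac34I\sigma^2+\tfrac{1-\kappa}2I\lambda+O(\mathfrak e+a^4b^2+a^N).\label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}
For a state variable, $\Delta$ denotes its increment. For a function $F$ of $h$ that is fixed at date $t$, it denotes the revision $E_{t+1}F-E_tF$.

\emph{Step 1: revisions.} Put $d=\tilde h(x)$. By \eqref{eq:lik}, $e^{l(d)}$ equals $1+Sd+\frac12(S^2-J_{t+1})d^2$ up to an error $\lesssim Z^3|d|^3e^{(Z+6\bar c)|d|}$. Bayes' rule and Lemma~\ref{lem:tail} give $\|d\mu_{t+1}/d\mu_t-1\|_{L^2}=O(\sigma)$ and
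\begin{align}
\Delta F&=S\Cov_t(F,d)+O\bigl(|\Cov_t(F,d^2)|+\|\tilde F\|_{L^2}\sigma^3\bigr)\label{eq:rev1}\\
&=O\bigl(|E_t\partial_{k_x}F|+\|\tilde F\|_{L^2}\sqrt u\bigr).\label{eq:rev2}
\end{align}
The second line uses \eqref{eq:ibp}. Since $E_t\Delta F=0$, we also have $|\bE\Delta F|\lesssim\|\tilde F\|_{L^2}\sigma^{10}$. Note that $\|d-\tilde\eta\|_{L^q}\lesssim a^2\omega$. Hence \eqref{eq:rev1} and \eqref{eq:s2} give
\begin{equation}\label{eq:xi}
\Delta\xi=SC+O(a^3\omega+au)=O(a\omega),\qquad \Delta\eta=S\sigma^2+O(\sigma\sqrt u)+o(\sigma^2).
\end{equation}

\emph{Step 2: the myopic action.} We have $\|g_{t+1}-g_t\|_{C^3}=O(\sigma)$. So $m_{t+1}$ solves the first-order condition, and $\Delta m=O(a\omega)$. By \eqref{eq:rev2}, the revision of $f''(m)$ is $O(\sqrt u)$. Expanding the first-order condition gives
\begin{equation}\label{eq:m}
\Delta m=\Delta\xi/H+O(a\omega\sqrt u),\qquad \bE\Delta m=O(a\omega\sqrt u).
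\end{equation}
Each remaining variable is first updated at the fixed point $m$ and then moved to $m_{t+1}$. Bounds on second derivatives refer to the segment between these points.

\emph{Step 3: the variable $a$.} Let $v(x')=K_{t+1}(h(x'))+K_{t+1}(h'(x'))$. We have $k_x(m)=\sigma^2(1+o(1))$ and $k_x'(m)=k'(m)+O(a^3\omega)$. So \eqref{eq:kernel} gives
\[
v(m)/a^2=1-J\lambda+o(\lambda+\omega^2).
\]
By \eqref{eq:jet} and \eqref{eq:kernel}, $v''=o(1)$, and $v'(m)$ is an $\mathcal F_t$-measurable term of size $o(a)$ plus $O(a\sqrt u(\sqrt\lambda+\omega))$. With \eqref{eq:m} and $\lambda\le\sigma^2$, we obtain
\begin{equation}\label{eq:a}
(a_{t+1}/a)^\kappa-1=O(\chi),\qquad \bE\bigl[(a_{t+1}/a)^\kappa-1\bigr]=-\tfrac\kappa2I\lambda+o(\lambda+\omega^2+u).
\end{equation}
The last error is $o(\sigma^2)$. The claim about $\log a$ follows from \eqref{eq:a} and \eqref{eq:s2}.

\emph{Step 4: the variable $A$.} Let $\bar C(x')=\Cov_{t+1}(f'(x'),h(x'))$. Then
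\[
\bar C(m)-C=\Delta(\tilde\xi\tilde\eta)-\Delta\xi\,\Delta\eta .
\]
By \eqref{eq:rev1} and \eqref{eq:s2}, the first term is $O(au+a^3\sigma\omega)$, and its $\bE$-mean is $O(a\sigma^{10})$. By \eqref{eq:xi}, the product is $O(a\omega\sigma^2)$ and equals $S^2\sigma^2C+O(a\Psi\mathfrak e)$.

Next, $\bar C'(m)=\Cov_{t+1}(\xi,h'(m))+\Cov_{t+1}(f''(m),\eta)$. The corresponding sum at date $t$ is $\Gamma+O(\sqrt u)$, by \eqref{eq:ibp}. Apply \eqref{eq:rev2} to $\tilde\xi\tilde h'(m)$ and to $\tilde f''(m)\tilde\eta$. The means of their derivatives are
\[
\Cov_t(\partial_{k_x}\xi,h'(m))=O(a^2\sigma^2),\qquad \Cov_t(\partial_{k_x}f''(m),\eta)=O(\sigma\sqrt u).
\]
The products of the revisions of their factors obey the same two bounds. So the sum changes by $O((a^2+\sigma)\sqrt u)$ between the two dates. Finally, \eqref{eq:jet} gives
\[
\bar C''=\Cov_{t+1}(f''',h)+2\Cov_{t+1}(f'',h')+\Cov_{t+1}(f',h'')=O(\sigma)+o(a).
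\]
Expand $\bar C(m_{t+1})$ using \eqref{eq:xi} and \eqref{eq:m}, and divide by $a_{t+1}$ using \eqref{eq:a}. This gives
\begin{equation}\label{eq:A}
\Delta A=\frac\Gamma HSA+O(a^4\Psi+a^2B+\chi\Psi),\qquad \bE\Delta A=-I\bigl(\sigma^2-\tfrac12\lambda\bigr)A+O(\Psi\mathfrak e).
\end{equation}

\emph{Step 5: the variable $B$.} Let $\bar u(x')=|K_{t+1}(\cdot,x')|_t^2+K_{t+1}(x',x')^{5/4}$. By \eqref{eq:kernel},
\[
\bar u(m)=(1-2J\sigma^2)|k|_t^2+(1-\tfrac54J\sigma^2)\sigma^{5/2}+o(\sigma^2u).
\]
The first two $x'$-derivatives of $K_{t+1}(\cdot,x')$ have $|\cdot|_t$-norms $O(a)$ and $O(1)$. Hence $\bar u''=O(a^2+\sqrt u)$. By \eqref{eq:kernel} again, $\bar u'(m)$ is an $\mathcal F_t$-measurable term of size $O(a\sqrt u)$ plus $O(a\sigma^2\sqrt u)$. Passing from $|\cdot|_t$ to $|\cdot|_{t+1}$ adds $O(\sigma^{14/3})=o(\sigma^2u)$. Therefore $\Delta u=O(\sigma^2u+a^2\omega\sqrt u)$ and
\[
\bE\Delta u\le-\tfrac54I\sigma^2u+o(\sigma^2u)+O(a^2\omega\sigma\sqrt u+a^4\omega^2).
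\]
With \eqref{eq:a}, this gives
\begin{equation}\label{eq:B}
\Delta B=O(\chi\Psi),\qquad \bE\Delta B\le-I\bigl(\tfrac54\sigma^2-\lambda\bigr)B+O(\Psi\mathfrak e+a^2\omega^2).
\end{equation}

\emph{Step 6: the variable $\Psi$.} Put
\[
\rho_1=\frac{A\Delta A+B\Delta B}{\Psi^2}=O(a^2+\chi),\qquad \rho_2=\frac{B\Delta A-A\Delta B}{\Psi^2}=O(a^2b+\chi).
\]
Then $\Psi_{t+1}/\Psi=\{(1+\rho_1)^2+\rho_2^2\}^{1/2}$. If $\rho_1\ge-1/2$, this lies between $1+\rho_1$ and $1+\rho_1+\rho_2^2$. If $\rho_1<-1/2$, then $Z^qa^2\gtrsim1$, so the indicator of this case is $O(a^N)$ for every $N$. Thus
\[
\Psi_{t+1}/\Psi=1+\rho_1+O(a^4b^2+\chi^2+a^N).
\]
Since $\lambda\le\sigma^2$, both decay rates in \eqref{eq:A} and \eqref{eq:B} are at least $I(\frac34\sigma^2-\frac12\lambda)$. Also $Ba^2\omega^2/\Psi^2\lesssim u\lesssim\mathfrak e$. This proves \eqref{eq:noise} and \eqref{eq:drift} for $\kappa=0$. Multiplying by $(a_{t+1}/a)^\kappa$ and using \eqref{eq:a} gives the general case.
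\end{proof}

\subsection{Dates at which the level is very well known}
The term $a^N$ in \eqref{eq:drift} comes from rare large shocks, and it need not be summable. Absorbing it requires a better bound on $u$ at certain dates.

\begin{lemma}\label{lem:deep}
There is an integer $M$ such that, for every $b_0>0$, we have $u\lesssim\sigma^{5/2}$ at dates with $\sigma\le a^M$ and $b\ge b_0$.
\end{lemma}

\begin{proof}
Let $\Pi$ denote a power of $1/a$ whose exponent may change from line to line but does not depend on $M$. Take $M$ large compared with these exponents.

Let $\psi$ be the representer of $h'(m)$ at date $t$, scaled so that $\psi'(m)=1$. Then $\|\psi\|_t\lesssim1/a$ and $|\psi(m)|\lesssim\sigma/a$. So $\psi$ has a zero $\zeta$ with $|\zeta-m|\lesssim\sigma/a$, and $1/2\le\psi'\le2$ within distance $ca$ of $\zeta$. Let $\mathcal T=\{j\le t:|x_j-\zeta|\le ca\}$ and $n=|\mathcal T|$. Apply Assumption~\ref{as:prior}(c) to $\psi/\psi'(\zeta)$. The bound on $\|\psi\|_t$ gives
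\[
\psi_0(\zeta)=1,\qquad \|\psi_0\|_0+\sum_{j\in\mathcal T}(x_j-\zeta)^2+\sum_{j\le t,\,j\notin\mathcal T}\psi_0(x_j)^2\lesssim\Pi .
\]
Hence $1\le K_t(\zeta,\zeta)\|\psi_0\|_t^2\lesssim\sigma^2(n+\Pi)$, so $n\gtrsim\sigma^{-2}$.

The weights $J_j\psi_0(x_j)$, $j\in\mathcal T$, have a sum $n'$ with $|n'-\sum_{\mathcal T}J_j|\lesssim\Pi\sqrt n$. So $n'\gtrsim n$. Let $\bar x$ be the mean of these $x_j$ under these weights. Then $|\bar x-\zeta|\lesssim\Pi/\sqrt n$, so $|\bar x-m|\lesssim\Pi\sigma$ and $\sum_{\mathcal T}(x_j-\bar x)^2\lesssim\Pi$.

Expand any $\phi\in\KK$ around $\bar x$ in the sum over $\mathcal T$. The linear term vanishes, and we obtain $|\langle\phi,\psi_0\rangle_t-n'\phi(\bar x)|\lesssim\Pi\|\phi\|_t$. In other words, $\|\psi_0-n'K_t(\cdot,\bar x)\|_t\lesssim\Pi$. By Lemma~\ref{lem:sum}, $|\psi_0|_t^2\lesssim\Pi n^{43/60}$. Therefore
\[
|K_t(\cdot,\bar x)|_t\lesssim\Pi n^{-77/120}\lesssim\Pi\sigma^{77/60}.
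\]
By \eqref{eq:ibp}, $|\Cov_t(\xi,h(\bar x))|$ obeys the same bound. Moreover
\[
|C-\Cov_t(\xi,h(\bar x))-\Gamma(m-\bar x)|\lesssim a(m-\bar x)^2 .
\]
Here $|\Gamma|\gtrsim a^2$ and $|m-\bar x|=o(a)$, while $b\ge b_0$ gives $|C|\lesssim u/a\lesssim\sigma^2/a$. So $|m-\bar x|\lesssim\Pi\sigma^{77/60}$. It follows that $|k|_t\lesssim\Pi\sigma^{77/60}\le\sigma^{5/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}
\emph{A Lyapunov function.} Take $M$ from Lemma~\ref{lem:deep}, and put
\[
Q=\Psi/a^2,\qquad \theta=\tfrac{24}{25},\qquad \varphi(Q)=\frac Q{1+\sqrt Q},\qquad W=\varphi(Q)+(a^MQ)^\theta .
\]
Consider a date with $Q\le1$. Then $u=a^4Qb$, so $\sigma\le a^{8/5}$ and $|\Gamma|\gtrsim a^2$. Also $\lambda\lesssim a^4Q$ and $\chi\lesssim a^2(Q+b)$. The terms $\sigma\chi+\epsilon_t\sigma^2$ in $\mathfrak e$ are absorbed by $-\frac34I\sigma^2$, at the price of a multiple of $u$. Lemma~\ref{lem:step} therefore shows that the relative increment $\rho$ of either $Q$ or $a^MQ$ satisfies
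\[
\bE\rho\lesssim a^4(Q+b)+a^{M+5},\qquad \rho=(\Gamma/H)S+a^2O(a^2+Q+b).
\]
If $Q$ and $b$ are both at most a small constant $b_0$, it follows that
\[
\bE\min(\rho^2,1)\ge\bE\rho^2-\bE\rho^4\gtrsim a^4 .
\]

The function $\varphi$ is increasing and concave, with $\varphi'\le1$ and $-\varphi''(Q)\gtrsim Q^{-1/2}$ on $(0,2]$. Hence
\[
\Delta\varphi(Q)\le\varphi'(Q)Q\rho-cQ^{3/2}\min(\rho^2,1),\qquad (1+\rho)^\theta\le1+\theta\rho-c\min(\rho^2,1).
\]
Suppose that $Q\le b_0$. There are two cases.
\begin{itemize}
\item Let $b\le b_0$. The $\bE$-drift of $\varphi(Q)$ is at most $-ca^4Q^{3/2}+O(a^4Q^2+u+a^{M+5}Q)$. For small $b_0$, that of $(a^MQ)^\theta$ is at most $-ca^4(a^MQ)^\theta$. The two negative terms absorb $a^4Q^2$ and $a^{M+5}Q$. So $\bE\Delta W\le-ca^4Q^{3/2}+O(u)$.
\item Let $b>b_0$. Then $a^4Q\lesssim u$, so $\bE\Delta W+a^4Q^{3/2}\lesssim u+(a^Mu)^\theta$. If $\sigma>a^M$, then $u\ge a^{5M/2}$, and so $(a^Mu)^\theta\le u$. If $\sigma\le a^M$, Lemma~\ref{lem:deep} gives $u^\theta\lesssim\sigma^{12/5}$.
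\end{itemize}

Choose a rational $w\in(0,\varphi(b_0))$. The bounded process $\bar W=\min(W,w)$ cannot increase when $W\ge w$, and $\mathcal G^c$ has conditional probability $\lesssim\sigma^3$. Therefore
\[
E_t\bar W_{t+1}-\bar W_t\le-ca^4Q^{3/2}\1\{W<w\}+O(u+\sigma^{12/5}).
\]
The error is summable by Lemma~\ref{lem:static}. Apply (F3) for all of the countably many choices of $M$ and $w$ at once. It shows that $\bar W_t$ converges and that $\sum_ta_t^4Q_t^{3/2}\1\{W_t<w\}<\infty$. If the limit of $\bar W_t$ is below $w$, then $\sum_t\Psi_t^2=\sum_ta_t^4Q_t^2<\infty$. Otherwise $\liminf_tQ_t>0$.

\emph{The case $\liminf_tQ_t>0$.} Here $a^2\lesssim\Psi\lesssim\sigma+\sigma^2/a^2$, so $a^2\lesssim\sigma$. Also $a^4b^2\le u/Q\lesssim u$. Lemma~\ref{lem:step}, with $\kappa=0$ and $N=6$, shows that the relative increment of $\Psi$ satisfies
\[
\rho=O(\sigma),\qquad \bE\rho\le-\tfrac15I\sigma^2-\tfrac12I(\sigma^2-\lambda)+O(u).
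\]
By \eqref{eq:s3}, $\sum_t\sigma_t^2=\infty$. By (F4), the martingale part of $\sum_{t<T}\rho\1_{\mathcal G}$ is of smaller order than $\sum_{t<T}\sigma_t^2$. Using $\log(1+\rho)\le\rho$, and \eqref{eq:s3} for both negative terms, we obtain
\[
\limsup_{T\to\infty}\frac{\log\Psi_T}{\log T}\le-\frac15-\frac12 .
\]
So $\sum_t\Psi_t^2<\infty$ in this case too.

\emph{Contradiction.} By Lemma~\ref{lem:step}, the conditional mean and the conditional second moment of $\log(a_{t+1}/a_t)\1_{\mathcal G}$ are both $O(\Psi^2+u)$, which is summable. Since $\mathcal G$ eventually always occurs, (F4) shows that $\log a_t$ has a finite limit. This contradicts $a_t\to0$. \qed

\section{Approximation of optimal policies}\label{app:approx}
\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Work on $\mathcal L\cap\{h\text{ is regular}\}$, and let $z$ be the smallest maximizer of $g_\infty$. It maximizes $\mu_\infty$-almost every $f$, so $z=x^\star(h)$ almost surely. Regular curves have positive $\mu_\infty$-mass. So $z$ is the unique maximizer of $g_\infty$, and $g_\infty''(z)<0$.

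Since $g_t\to g_\infty$ in $C^3$, the maximizer $m=m_t$ of $g_t$ tends to $z$. For large $t$ and all feasible $e$,
\begin{equation}\label{eq:gap}
g_t(m+e)-g_t(m)\le-2ce^2 .
\end{equation}
Put $\xi=f'(m)$, $\eta=h(m)$, $D=\max f-f(m)$ and $\sigma^2=K_t(m,m)$. The $L^4$ norms of $\xi$ and $D$ tend to zero, and $\sigma\lesssim\sd_t\eta$ by Lemma~\ref{lem:ibp}. Write $x_{t+j+1}=m+e_j$. By \eqref{eq:freeze} and \eqref{eq:gap}, $2ce_0^2\le\delta E_tD/(1-\delta)$, so $x_t\to z$. It remains to show that $|e_0|\lesssim\Phi_t(m)$.

\emph{Future posteriors.} Fix a large $t$. Let $Z_j$ and $l_j$ be the objects in \eqref{eq:lik} for the observation at date $t+j+1$. The density of $\mu_{t+j}$ relative to $\mu_t$ is proportional to
\[
\Lambda_j=\exp\sum_{i<j}l_i\bigl(\tilde h(m+e_i)\bigr).
\]
Put $Y_*=|\tilde\eta|/\sigma+\sup_X|\tilde h'|$. By Lemma~\ref{lem:tail}, it has an exponential moment that is bounded in $t$. Define
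\[
\Theta_j=\sum_{i<j}Z_i(\sigma+|e_i|),\qquad \tau=\min\{j:\Theta_j>\Theta_*\},
\]
where $\Theta_*>0$ is small and does not depend on $t$. By \eqref{eq:lik}, $\log\Lambda_j\le\Theta_jY_*$ and $|\log\Lambda_j|\lesssim\Theta_jY$. So $\|d\mu_{t+j}/d\mu_t-1\|_{L^2}\lesssim\Theta_*$ on $\{j<\tau\}$.

The variable $f(m+e)-f(m)-\xi e$ is at most $Ye^2$ in absolute value. For small $\Theta_*$, \eqref{eq:gap} therefore gives
\begin{equation}\label{eq:gapj}
g_{t+j}(m+e)-g_{t+j}(m)\le\xi_je-ce^2\quad\text{on }\{j<\tau\},\qquad \xi_j=E_{t+j}\xi .
\end{equation}
On the same event, $E_{t+j}Z_j^8\lesssim1$ and $E_{t+j}[DZ_j^8]\lesssim\|D\|_{L^4}$.

\emph{Future marginal payoffs.} We have $\xi_j=\int\xi\Lambda_j\,d\mu_t/\int\Lambda_j\,d\mu_t$. In the numerator, replace each $\tilde h(m+e_i)$ by $\tilde\eta$, and then expand to second order in $\tilde\eta$. The exponential is at most $e^{\Theta_*Y_*}$ at all intermediate points. Since $E_t\xi=0$, \eqref{eq:lik} gives, on $\{j<\tau\}$,
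\[
|\xi_j|\lesssim\|\xi\|_{L^2}\sum_{i<j}Z_i|e_i|+\Bigl(\sum_{i<j}Z_i\Bigr)^3\Phi_t(m).
\]
Put $\mathcal S=\sum_j\delta^jE_t[e_j^2\1\{j<\tau\}]$. Squaring the last bound and summing gives
\begin{equation}\label{eq:xisum}
\sum_j\delta^jE_t[\xi_j^2\1\{j<\tau\}]\lesssim\|\xi\|_{L^2}^2\,\mathcal S+\Phi_t(m)^2 .
\end{equation}
For the second term we used $\sum_j\delta^jj^6<\infty$. For the first we used H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\Bigl(\sum_{i<j}v_i\Bigr)^q\lesssim\sum_{i<j}(j-i)^{2q}v_i^q\qquad(v_i\ge0),
\end{equation}
together with $\sum_{j>i}\delta^j(j-i)^{2q}\lesssim\delta^i$.

\emph{Exit.} Because $X$ is bounded, \eqref{eq:holder} also gives
\[
\1\{\tau\le j\}\lesssim\Theta_{\min(j,\tau)}^8\lesssim\sum_{i<j}(j-i)^{16}Z_i^8(\sigma^8+e_i^2)\1\{i<\tau\}.
\]
Hence $\sum_j\delta^jE_t[D\1\{\tau\le j\}]\lesssim\|D\|_{L^4}(\sigma^8+\mathcal S)$.

\emph{Comparison with standing still.} By \eqref{eq:freeze} and \eqref{eq:gapj},
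\[
0\le\sum_j\delta^jE_t\bigl[(\xi_je_j-ce_j^2)\1\{j<\tau\}+D\1\{\tau\le j\}\bigr].
\]
Use $\xi_je_j\le ce_j^2/2+\xi_j^2/(2c)$, the bound \eqref{eq:xisum} and $\sigma^4\lesssim\Phi_t(m)$. This gives
\[
\mathcal S\lesssim\Phi_t(m)^2+\bigl(\|\xi\|_{L^2}^2+\|D\|_{L^4}\bigr)\mathcal S .
\]
The coefficient of $\mathcal S$ on the right tends to zero, and $\mathcal S$ is finite. Therefore $e_0^2\le\mathcal S\lesssim\Phi_t(m)^2$ for large $t$.
\end{proof}

\section{Proofs for optimal policies}\label{app:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g_t^*=\max g_t$. By \eqref{eq:freeze},
\[
0\le g_t^*-g_t(x_{t+1})\le\sum_{j\ge1}\delta^j\bigl(E_tg_{t+j}^*-g_t^*\bigr).
\]
The sequence $Eg_t^*$ is nondecreasing and bounded by $E\max f$. So the expectations of the right side are summable over $t$, and $g_t(x_{t+1})\to\max g_\infty$. By Lemmas~\ref{lem:sum}--\ref{lem:ibp},
\[
|f(x_{t+1})-g_t(x_{t+1})|\lesssim|d_{t+1}|+s_{t+1}\to0 .
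\]
Hence $f(x_t)\to\max g_\infty$.

Theorems~\ref{thm:transfer} and~\ref{thm:approx} show that $\mathcal L\cap\{h\text{ is regular}\}$ is null. This is (i).

For (ii), suppose that $h$ is regular and $f(x_t)\to\max f$. Then $x_t\to z=x^\star(h)$. If $\delta=0$, the path tracks the myopic action, and Theorem~\ref{thm:transfer} shows that this event is null.

In the other two cases, Lemma~\ref{lem:jet} shows that $\mu_\infty$-almost every curve agrees with $h$ to second order at $z$. For polynomials of degree at most two, this makes $\mu_\infty$ a point mass. For quasi-concave payoffs, it makes $z$ a strict local maximizer, and hence a global maximizer, of $\mu_\infty$-almost every payoff function. Either way $\mathcal L$ occurs, so the event is null by (i).
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aghion, P., P. Bolton, C. Harris and B. Jullien (1991). Optimal learning by experimentation. \emph{Review of Economic Studies} 58.

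Bogachev, V. I. (1998). \emph{Gaussian Measures}. American Mathematical Society.

Brascamp, H. J. and E. H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{Journal of Functional Analysis} 22.

Broder, J. and P. Rusmevichientong (2012). Dynamic pricing under a general parametric choice model. \emph{Operations Research} 60.

den Boer, A. V. and B. Zwart (2014). Simultaneously learning and optimizing using controlled variance pricing. \emph{Management Science} 60.

Easley, D. and N. M. Kiefer (1988). Controlling a stochastic process with unknown parameters. \emph{Econometrica} 56.

Harrison, J. M., N. B. Keskin and A. Zeevi (2012). Bayesian dynamic pricing policies: Learning and earning under a binary prior distribution. \emph{Management Science} 58.

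Kaji, T., M. Kandori and Y. Yamamoto (2026a). Persistent misperception with correctly specified models, Part I: General smooth policy. arXiv:2611.39026.

Kaji, T., M. Kandori and Y. Yamamoto (2026b). Persistent misperception with correctly specified models, Part II: Rational under-learning. arXiv:2611.39027.

Keskin, N. B. and A. Zeevi (2014). Dynamic pricing with an unknown demand model: Asymptotically optimal semi-myopic policies. \emph{Operations Research} 62.

Keskin, N. B. and A. Zeevi (2018). On incomplete learning and certainty-equivalence control. \emph{Operations Research} 66.

Kiefer, N. M. and Y. Nyarko (1989). Optimal control of an unknown linear process with learning. \emph{International Economic Review} 30.

Lai, T. L. and H. Robbins (1982). Iterated least squares in multiperiod control. \emph{Advances in Applied Mathematics} 3.

Lov\'asz, L. and S. Vempala (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures and Algorithms} 30.

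McLennan, A. (1984). Price dispersion and incomplete learning in the long run. \emph{Journal of Economic Dynamics and Control} 7.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34.

Robbins, H. and D. Siegmund (1971). A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}. Academic Press.

Rothschild, M. (1974). A two-armed bandit theory of market pricing. \emph{Journal of Economic Theory} 9.

Slivkins, A., Y. Xu and S. Zuo (2025). Greedy algorithm for structured bandits: A sharp characterization of asymptotic success/failure. arXiv:2503.04010.

Srinivas, N., A. Krause, S. Kakade and M. Seeger (2010). Gaussian process optimization in the bandit setting: No regret and experimental design. \emph{International Conference on Machine Learning}.
\endgroup

\end{document}
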